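\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mrm}{\mathrm}
\newcommand{\mA}{\mathrm{A}}
\newcommand{\mB}{\mathrm{B}}
\newcommand{\mF}{\mathrm{F}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mJ}{\mathrm{J}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mN}{\mathrm{N}}
\newcommand{\mQ}{\mathrm{Q}}
\newcommand{\mR}{\mathrm{R}}
\newcommand{\mS}{\mathrm{S}}
\newcommand{\mT}{\mathrm{T}}
\newcommand{\mV}{\mathrm{V}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mbH}{\mathbb{H}}
\newcommand{\mbX}{\mathbb{X}}
\newcommand{\AOG}{\mathrm{A}_{\Omega\times\Gamma}}
\newcommand{\infsup}{\mathop{\mrm{infsup}}}
\newcommand{\bell}{\boldsymbol{\ell}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
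\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{example}[defn]{Example}

\title{\textbf{A short analysis of the non-local optimized}\\
  \textbf{Schwarz method with physical boundaries}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The non-local optimized Schwarz method of [Claeys, 2023] turns a Helmholtz
  problem in a cavity into an equation on the skeleton of a subdomain partition.
  We give a short and direct proof that the inf-sup constant of the Helmholtz
  problem controls that of the skeleton equation. The proof starts from one
  identity, which splits the skeleton residual into a Dirichlet jump and a Neumann
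  jump. The same identity gives coercivity, and matches the kernels and cokernels
  of the two problems at resonances. We also show that the constant
  $1+\Vert\mA\Vert$ printed in the arXiv version of the original theorem is incorrect.
  Our constant is quadratic in $\Vert\mA\Vert$ and, in the normalization used by
  the original proof, it is optimal up to an additive $1/2$.
\end{abstract}

\section*{Introduction}

Optimized Schwarz methods, which go back to Despr\'es \cite{Despres}, solve a
harmonic wave problem by exchanging Robin traces between non-overlapping subdomains.
Geometric convergence in the absence of cross-points was obtained in \cite{CGJ}.
To allow cross-points, Claeys \cite{Claeys21} introduced a non-local exchange operator
$\Pi$. Together with a scattering operator $\mS$, it leads to an equation with
operator $\Id+\Pi\mS$ on the skeleton of the partition. In \cite{Claeys23} he treated
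bounded cavities with general boundary conditions and possible resonances. Write
$\alpha$ for the inf-sup constant of the cavity problem, $\beta$ for that of
$\Id+\Pi\mS$, and $\mA$ for the subdomain-wise Helmholtz operator. The main theorem
\cite[Thm.~9.2]{Claeys23} bounds $\beta$ from below, independently of the number of
subdomains. It is printed as
\begin{equation}\label{Printed}
  \alpha\leq (1+\Vert\mA\Vert)\,\beta.
\end{equation}

\quad\\
The existing proofs of such bounds go through the solution of an auxiliary transmission
problem. In \cite{Claeys21,ClaeysParolin,ClaeysNonself,Claeys23}, Dirichlet-Neumann pairs
are decomposed into Cauchy data and pairs that satisfy the transmission conditions.
The associated oblique projector is bounded, and the bound is then transferred to
Robin traces. Pechstein \cite[Lem.~6.11, Cor.~6.12]{Pechstein} constructs the inverse of
the skeleton operator in an abstract setting. The recent works \cite[\S8]{BBCM} and
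\cite[\S4]{Claeys26} refer to the earlier arguments for their inf-sup estimates.
To cover resonances, \cite[\S6--8]{Claeys23} develops in addition a duality theory for the
two subspaces, based on a skew-symmetric pairing and on the adjoint problem.

\quad\\
The present contribution needs none of these constructions, and never inverts the
global problem. A tuple of Robin data $\bq$ generates a tuple of local solutions $\bu$.
The vector $\frac12(\Id+\Pi\mS)\bq$ is the orthogonal sum of the Neumann and Dirichlet jumps of
$\bu$. The jumps control $\bu$, and $\bu$ controls $\bq$. These two
inequalities give, in Theorem~\ref{MainThm},
\begin{equation}\label{Main}
  \alpha\leq \frac{\alpha+\Vert\mR\Vert^{2}
    \big(1+\Vert\mB^{\dagger}\Vert^{2}\Vert\mA\Vert^{2}\big)}{2}\;\beta .
\end{equation}
Here $\mR$ is the restriction to the subdomains and $\mB^\dagger$ is the harmonic lifting.
Their norms do not depend on the partition.

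The constant in \eqref{Main} differs from that in \eqref{Printed}, and this cannot be avoided:
\emph{inequality \eqref{Printed} is false under the assumptions of \cite{Claeys23}}, see
Example~\ref{Counter}. The last step in the proof of \cite[Prop.~9.1]{Claeys23} combines two
estimates that each carry a factor $\Vert\mA\Vert$. That proof also treats $\mR$ and
$\mB^\dagger$ as isometries, which they are only after a change of norms. With this
normalization, its estimates yield the constant
$(1+\Vert\mA\Vert^2)^{1/2}(1+(\alpha+\Vert\mA\Vert)^2)^{1/2}$. The bound recorded in
\cite[\S4]{Claeys26} is quadratic as well, with constant $(1+4\Vert\mA\Vert^2)/\sqrt2$
for the corresponding choice of impedance. In the same normalization, \eqref{Main} gives
$(1+\Vert\mA\Vert+\Vert\mA\Vert^2)/2$. This is smaller than both, implies \eqref{Printed} when
$\Vert\mA\Vert\leq(1+\sqrt5)/2$, and cannot be lowered by more than $1/2$.
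The conclusions drawn from \eqref{Printed} in \cite{Claeys23}, on coercivity, on the number of
subdomains and on high frequencies, remain valid. All our references to
\cite{Claeys23} concern the arXiv text of January 2023. We have not compared it with
the journal version.

Some ingredients are borrowed. The splitting along the projectors $(\Id\pm\Pi)/2$
appears in \cite{Claeys21,Claeys23}, and the passage from the inf-sup bound to coercivity
is that of \cite[Cor.~9.3]{Claeys23}. Controlling a discontinuous function by its jumps
is in the spirit of Strang's lemma for non-conforming methods \cite{Strang}. To avoid losing a
constant there, we use the plane geometry behind the identity
$\Vert\mrm{P}\Vert=\Vert\Id-\mrm{P}\Vert$ for projectors \cite{Szyld}, an identity that
served the same purpose in \cite{XuZikatanov}. No result of these papers is used in our proofs.

\quad\\
Sections \ref{SecNotation} to \ref{SecVar} describe the setting of \cite{Claeys23}.
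Section~\ref{SecSkeleton} contains the jump identity and the Fredholm theory.
Section~\ref{SecCoercivity} proves \eqref{Main} and coercivity, and ends with examples
that test the constant.

\section{General notation conventions}\label{SecNotation}

Spaces are complex Hilbert spaces, and products carry the Euclidean product norm.
The pairing $\langle\cdot,\cdot\rangle$ between a space $\mH$ and its dual $\mH^*$ is
bilinear, and adjoints are taken with respect to it. For a bounded linear map
$\mL:\mH\to\mV$ we write $\Vert\mL\Vert$ for the operator norm and
\begin{equation*}
  \infsup(\mL):=\inf_{u\in\mH\setminus\{0\}}\Vert\mL u\Vert_{\mV}/\Vert u\Vert_{\mH}.
\end{equation*}

\section{Functional setting}\label{SecFunctional}

Fix $\gamma>0$. For a Lipschitz open set $\omega\subset\RR^d$ with compact boundary, put
$\Vert u\Vert_{\mH^1(\omega)}^2:=\Vert\nabla u\Vert_{\mL^2(\omega)}^2+
\gamma^{-2}\Vert u\Vert_{\mL^2(\omega)}^2$. Let
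$\mB_\omega:\mH^1(\omega)\to\mH^{1/2}(\partial\omega)$ be the trace map. It is onto and has kernel
$\mH^1_0(\omega)$, see \cite[Chap.~3]{McLean}. Let $\mB_\omega^\dagger g$ be the function of least norm
with trace $g$. The Dirichlet-to-Neumann map
$\mT_\omega:\mH^{1/2}(\partial\omega)\to\mH^{-1/2}(\partial\omega)$ is given by
\begin{equation}\label{DtN}
  \langle\mT_\omega g,\mB_\omega w\rangle=\int_\omega\nabla(\mB_\omega^\dagger g)\cdot\nabla w
  +\gamma^{-2}(\mB_\omega^\dagger g)\,w\,d\bx\qquad\forall w\in\mH^1(\omega).
\end{equation}
It is a real symmetric isomorphism, and
$\Vert g\Vert_{\mT_\omega}^2:=\langle\mT_\omega g,\overline g\rangle=
\Vert\mB_\omega^\dagger g\Vert_{\mH^1(\omega)}^2$.

Let $\Omega$ be a bounded Lipschitz open set, $\Gamma:=\partial\Omega$ and
$\mT_\Gamma:=\mT_{\RR^d\setminus\overline\Omega}$. The space $\mH^{1/2}(\Gamma)$ carries the quotient norm
from $\mH^1(\RR^d)$, that is
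\begin{equation}\label{TraceNorm}
  \Vert g\Vert_{\mH^{1/2}(\Gamma)}^2=\Vert g\Vert_{\mT_\Omega}^2+\Vert g\Vert_{\mT_\Gamma}^2,
\end{equation}
and $\mH^{-1/2}(\Gamma)$ carries the dual norm. Let $\Omega_1,\dots,\Omega_\mJ$ be disjoint Lipschitz open sets
with $\overline\Omega=\overline\Omega_1\cup\dots\cup\overline\Omega_\mJ$. Cross-points are allowed.
With $\Sigma:=\partial\Omega_1\cup\dots\cup\partial\Omega_\mJ$ and
$\mH^{\textsc{b}}(\Gamma):=\mH^{1/2}(\Gamma)\times\mH^{-1/2}(\Gamma)$, define
\begin{equation*}
  \begin{aligned}
    \mH(\Omega\times\Gamma)&:=\mH^1(\Omega)\times\mH^{-1/2}(\Gamma),\\
    \mbH(\Omega)&:=\mH^{\textsc{b}}(\Gamma)\times\mH^1(\Omega_1)\times\dots\times\mH^1(\Omega_\mJ),\\
    \mbH(\Sigma)&:=\mH^{1/2}(\Gamma)\times\mH^{1/2}(\partial\Omega_1)\times\dots\times\mH^{1/2}(\partial\Omega_\mJ).
  \end{aligned}
\end{equation*}
With $\mB_\Gamma(g,p):=g$ and $\mB_\Gamma^\dagger g:=(g,0)$, these spaces are connected by
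\begin{equation*}
  \begin{aligned}
    &\mR:\mH(\Omega\times\Gamma)\to\mbH(\Omega),
    &&\mR(u,p):=((u\vert_\Gamma,p),u\vert_{\Omega_1},\dots,u\vert_{\Omega_\mJ}),\\
    &\mB:\mbH(\Omega)\to\mbH(\Sigma),
    &&\mB:=\mrm{diag}(\mB_\Gamma,\mB_{\Omega_1},\dots,\mB_{\Omega_\mJ}),\\
    &\mB^\dagger:\mbH(\Sigma)\to\mbH(\Omega),
    &&\mB^\dagger:=\mrm{diag}(\mB^\dagger_\Gamma,\mB^\dagger_{\Omega_1},\dots,\mB^\dagger_{\Omega_\mJ}),\\
    &\mT:\mbH(\Sigma)\to\mbH(\Sigma)^*,
    &&\mT:=\mrm{diag}(\mT_\Gamma,\mT_{\Omega_1},\dots,\mT_{\Omega_\mJ}).
  \end{aligned}
\end{equation*}
We always equip $\mbH(\Sigma)$ with the norm induced by $\mT$. The dual norm on $\mbH(\Sigma)^*$ then
comes from the scalar product $(\bp,\bq)_{\mT^{-1}}:=\langle\bp,\mT^{-1}\overline\bq\rangle$.
We omit the subscript of a norm when the space is clear. The definitions give
\begin{equation}\label{Basic}
  \mB\mB^\dagger=\Id,\qquad \Vert\mB\bu\Vert\leq\Vert\bu\Vert,\qquad \Vert\mR\psi\Vert\geq\Vert\psi\Vert.
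\end{equation}

\quad\\
The tuples without Dirichlet jump form the spaces $\mbX(\Omega):=\mrm{range}(\mR)$ and
$\mbX(\Sigma):=\mrm{range}(\mB\mR)$. Functions in the spaces $\mH^1_0(\Omega_j)$ glue to a function in
$\mH^1_0(\Omega)$. Hence $\mrm{ker}(\mB)\subset\mbX(\Omega)$, and so $\bu\in\mbX(\Omega)$ if and only if
$\mB\bu\in\mbX(\Sigma)$. The space $\mbX(\Omega)$ is closed by \eqref{Basic}, and so is its preimage
under $\mB^\dagger$, which is $\mbX(\Sigma)$. Let $\mQ$ be the orthogonal projector of $\mbH(\Sigma)^*$ onto
$\mT(\mbX(\Sigma))$, and let $\mQ^\perp:=\Id-\mQ$. As $\mbX(\Sigma)$ is stable under conjugation,
\begin{equation}\label{Jumps}
  \begin{aligned}
    \mQ^\perp\mT\mB\bu=0&\iff\bu\in\mbX(\Omega),\\
    \mQ\bp=0&\iff\langle\bp,\mB\bw\rangle=0\quad\forall\bw\in\mbX(\Omega).
  \end{aligned}
\end{equation}
Thus $\mQ^\perp$ measures Dirichlet jumps and $\mQ$ measures Neumann jumps. The exchange operator is the
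isometric involution $\Pi:=\mQ-\mQ^\perp$.

\quad\\
The norms above are those defined in \cite{Claeys23}, and we call them the \emph{standard norms}. For them,
\begin{equation}\label{NormsRB}
  \Vert\mR\Vert^2=1+\sup_{g\neq0}\frac{\Vert g\Vert^2_{\mH^{1/2}(\Gamma)}}{\Vert g\Vert^2_{\mT_\Omega}},\qquad
  \Vert\mB^\dagger\Vert^2=\sup_{g\neq0}\frac{\Vert g\Vert^2_{\mH^{1/2}(\Gamma)}}{\Vert g\Vert^2_{\mT_\Gamma}},
\end{equation}
and these numbers depend only on $\Omega$ and $\gamma$. The equivalent \emph{adapted norms} are obtained by
measuring the $\mH^{1/2}(\Gamma)$ component of $\mbH(\Omega)$ with $\Vert\cdot\Vert_{\mT_\Gamma}$, and then
$\psi\in\mH(\Omega\times\Gamma)$ with $\Vert\mR\psi\Vert$. They make $\mR$ and $\mB^\dagger$ isometries, and
\eqref{Basic} still holds. Unless we specify otherwise, what follows applies to both choices.

\section{Variational formulation}\label{SecVar}

The boundary condition is encoded by a bounded operator
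$\mA_\Gamma:\mH^{\textsc{b}}(\Gamma)\to\mH^{\textsc{b}}(\Gamma)^*$. For instance $\mA_\Gamma(g,p)=(p,g)$ imposes a
Dirichlet condition. See \cite[\S3]{Claeys23} for Neumann, Robin and mixed conditions. Given
$\bell\in\mbH(\Omega)^*$, the cavity problem is to find $\psi\in\mH(\Omega\times\Gamma)$ with
\begin{equation}\label{Primary}
  \AOG\,\psi=\mR^*\bell .
\end{equation}
Written subdomain by subdomain, the four assumptions of \cite{Claeys23} are the following.
\begin{itemize}
\item[(A1)] $\AOG=\mR^*\mA\mR$, where
  $\mA:=\mrm{diag}(\mA_\Gamma,\mA_{\Omega_1},\dots,\mA_{\Omega_\mJ}):\mbH(\Omega)\to\mbH(\Omega)^*$.
\item[(A2)] $\langle\mA_{\Omega_j}u,w\rangle=\int_{\Omega_j}\mu^{-1}\nabla u\cdot\nabla w-\kappa^2uw\,d\bx$, where
  $\mu\in\CC$ and $\kappa\in\mL^\infty(\Omega)$ satisfy $\Re e\{\mu\}>0$, $\Im m\{\mu\}\geq0$ and $\Im m\{\kappa^2\}\geq0$.
\item[(A3)] $\Im m\{\langle\mA_\Gamma\bu,\overline\bu\rangle\}\leq0$ for all $\bu\in\mH^{\textsc{b}}(\Gamma)$, and $\AOG$ has closed range.
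\item[(A4)] $\mL:=\mA-i\mB^*\mT\mB$ is an isomorphism from $\mbH(\Omega)$ onto $\mbH(\Omega)^*$.
\end{itemize}
We shall need (A3), and the signs in (A2), only for coercivity.

\section{Skeleton formulation}\label{SecSkeleton}

Define the scattering operator $\mS:=\Id+2i\mT\mB\mL^{-1}\mB^*$ and the source map
$\mF:=-2i\Pi\mT\mB\mL^{-1}$. The skeleton problem is to find $\bq\in\mbH(\Sigma)^*$ with
\begin{equation}\label{Skeleton}
  (\Id+\Pi\mS)\bq=\mF\bell .
\end{equation}
Its residual consists of the two jumps of the local solutions.

\begin{lem}\label{JumpLemma}\quad\\
  Assume (A1)-(A2)-(A4). For $\bq\in\mbH(\Sigma)^*$ and $\bell\in\mbH(\Omega)^*$, set
  \begin{equation*}
    \bu:=\mL^{-1}(\mB^*\bq+\bell),\qquad\bv:=\mT\mB\bu,\qquad\bp:=\bq+i\bv.
  \end{equation*}
  Then $\mA\bu=\mB^*\bp+\bell$ and
  \begin{equation}\label{JumpIdentity}
    (\Id+\Pi\mS)\bq-\mF\bell=2(\mQ\bp-i\mQ^\perp\bv).
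  \end{equation}
\end{lem}
\noindent\textbf{Proof:}

The first claim restates $\mL\bu=\mB^*\bq+\bell$. By the definitions of $\mS$ and $\mF$, the left side of
\eqref{JumpIdentity} is $\bq+\Pi(\bq+2i\bv)=(\Id+\Pi)\bp-i(\Id-\Pi)\bv$. \hfill$\Box$

\quad\\
This gives at once the equivalence of the two problems, stated in \cite[Prop.~7.1 \& 8.1]{Claeys23}.

\begin{prop}\label{Equivalence}\quad\\
  Assume (A1)-(A2)-(A4). For every $\bell\in\mbH(\Omega)^*$, the relation $\mL\mR\psi=\mB^*\bq+\bell$ is a
  bijection between the solutions $\bq$ of \eqref{Skeleton} and the solutions $\psi$ of \eqref{Primary}.
\end{prop}
\noindent\textbf{Proof:}

The two terms on the right of \eqref{JumpIdentity} are orthogonal, so $\bq$ solves \eqref{Skeleton} if and only if
$\mQ^\perp\bv=0$ and $\mQ\bp=0$. By \eqref{Jumps}, this means that $\bu=\mR\psi$ for some $\psi$ and that
$0=\mR^*\mB^*\bp=\AOG\psi-\mR^*\bell$. Since $\mR$ and $\mB^*$ are injective, $\bq$ and $\psi$ determine each other.
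Finally, every solution $\psi$ of \eqref{Primary} is reached. Indeed $\mL\mR\psi-\bell$ vanishes on
$\mrm{ker}(\mB)\subset\mbX(\Omega)$, hence on the range of $\Id-\mB^\dagger\mB$. It therefore equals $\mB^*\bq$ for
$\bq:=(\mB^\dagger)^*(\mL\mR\psi-\bell)$. \hfill$\Box$

\quad\\
Because $\bell$ ranges over the whole of $\mbH(\Omega)^*$, this equivalence already contains the Fredholm theory of
\cite[Prop.~8.2--8.4, Cor.~8.5]{Claeys23}.

\begin{cor}\label{Fredholm}\quad\\
  Assume (A1)-(A2)-(A4). The operators $\Id+\Pi\mS$ and $\AOG$ have isomorphic kernels, and their ranges have the
  same codimension. One range is closed if and only if the other is. In particular, if one operator is
  Fredholm, then so is the other, with the same index.
\end{cor}
\noindent\textbf{Proof:}

For the kernels, take $\bell=0$ in Proposition~\ref{Equivalence}. The same proposition shows that
\begin{equation*}
  \mrm{E}:=\{\bell:\ \mF\bell\in\mrm{range}(\Id+\Pi\mS)\}=\{\bell:\ \mR^*\bell\in\mrm{range}(\AOG)\}.
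\end{equation*}
The map $\mF$ is onto because $\mB$ is, and $\mR^*$ is onto because $\mR$ is bounded below. So both cokernels are
isomorphic to $\mbH(\Omega)^*/\mrm{E}$. By the open mapping theorem, each range is closed if and only if $\mrm{E}$
is closed. \hfill$\Box$

\section{Coercivity estimate}\label{SecCoercivity}

We now compare $\alpha:=\infsup(\AOG)$ with $\beta:=\infsup(\Id+\Pi\mS)$. The resonant case needs no separate
treatment.

\begin{thm}\label{MainThm}\quad\\
  Assume (A1)-(A2)-(A4), and set $m:=\Vert\mB^\dagger\Vert\,\Vert\mA\Vert$. Then
  \begin{equation*}
    \alpha\leq\frac{\alpha+\Vert\mR\Vert^2(1+m^2)}{2}\;\beta .
  \end{equation*}
\end{thm}
\noindent\textbf{Proof:}

Let $\bq\in\mbH(\Sigma)^*$, and take $\bu,\bv,\bp$ from Lemma~\ref{JumpLemma} with $\bell=0$. Then $\mA\bu=\mB^*\bp$ and
\begin{equation*}
  \varepsilon:=\tfrac12\Vert(\Id+\Pi\mS)\bq\Vert=\big(\Vert\mQ\bp\Vert^2+\Vert\mQ^\perp\bv\Vert^2\big)^{1/2}.
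\end{equation*}

First we bound $\bq$. We have $\Vert\bv\Vert\leq\Vert\bu\Vert$ and
$\Vert\bp\Vert=\Vert(\mB^\dagger)^*\mA\bu\Vert\leq m\Vert\bu\Vert$. In
$\bq=(\mQ\bp-i\mQ^\perp\bv)+(\mQ^\perp\bp-i\mQ\bv)$, each bracket is an orthogonal sum, so
\begin{equation}\label{Step1}
  \Vert\bq\Vert\leq\varepsilon+\sqrt{1+m^2}\,\Vert\bu\Vert.
\end{equation}

Next we bound $\bu$. Write its orthogonal projection onto $\mbX(\Omega)$ as $c\,\by$, with $0\leq c\leq1$,
$\by\in\mbX(\Omega)$ and $\Vert\by\Vert=\Vert\bu\Vert$. (If the projection vanishes, take $c=0$ and any such $\by$.) Then
\begin{equation*}
  \Vert\by-c\,\bu\Vert=\Vert\bu-c\,\by\Vert\leq\Vert\mB^\dagger\Vert\,\Vert\mQ^\perp\bv\Vert.
\end{equation*}
The equality holds because $\by$ and $\bu$ have the same norm. The inequality holds because
$\bu-\mB^\dagger\mT^{-1}\mQ^\perp\bv\in\mbX(\Omega)$ by \eqref{Jumps}. For $\bw\in\mbX(\Omega)$, \eqref{Jumps} also gives
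$\langle\mA\bu,\bw\rangle=\langle\bp,\mB\bw\rangle=\langle\mQ\bp,\mB\bw\rangle$. Therefore
\begin{equation*}
  \begin{aligned}
    \vert\langle\mA\by,\bw\rangle\vert
    &=\vert c\,\langle\mQ\bp,\mB\bw\rangle+\langle\mA(\by-c\,\bu),\bw\rangle\vert\\
    &\leq\big(\Vert\mQ\bp\Vert+m\Vert\mQ^\perp\bv\Vert\big)\Vert\bw\Vert
    \;\leq\;\sqrt{1+m^2}\;\varepsilon\,\Vert\bw\Vert .
  \end{aligned}
\end{equation*}
Writing $\by=\mR\psi$, so that $\AOG\psi=\mR^*\mA\by$, we obtain
\begin{equation}\label{Step2}
  \alpha\Vert\bu\Vert=\alpha\Vert\mR\psi\Vert\leq\Vert\mR\Vert\,\Vert\mR^*\mA\by\Vert
  \leq\Vert\mR\Vert^2\sqrt{1+m^2}\;\varepsilon .
\end{equation}
Together, \eqref{Step1} and \eqref{Step2} give
$\alpha\Vert\bq\Vert\leq(\alpha+\Vert\mR\Vert^2(1+m^2))\,\varepsilon$, which is the claim. \hfill$\Box$

\quad\\
In the adapted norms we have $\Vert\mR\Vert=\Vert\mB^\dagger\Vert=1$ and $\alpha\leq\Vert\mA\Vert$, so the theorem gives
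\begin{equation}\label{Adapted}
  \alpha\leq\tfrac12\big(1+\Vert\mA\Vert+\Vert\mA\Vert^2\big)\,\beta .
\end{equation}
This implies \eqref{Printed} as soon as $\Vert\mA\Vert^2\leq1+\Vert\mA\Vert$. For either choice of norms, the sign
conditions turn the inf-sup bound into coercivity.

\begin{cor}\label{Coercivity}\quad\\
  Assume (A1)-(A2)-(A3)-(A4). For all $\bq\in\mbH(\Sigma)^*$,
  \begin{equation*}
    \Re e\{((\Id+\Pi\mS)\bq,\bq)_{\mT^{-1}}\}\;\geq\;\frac{\beta^2}{2}\Vert\bq\Vert^2\;\geq\;
    \frac{2\alpha^2}{(\alpha+\Vert\mR\Vert^2(1+m^2))^2}\Vert\bq\Vert^2 .
  \end{equation*}
  These constants are positive if and only if $\mrm{ker}(\AOG)=\{0\}$.
\end{cor}
\noindent\textbf{Proof:}

With the notation of the previous proof, $\bq=\bp-i\bv$, $\mS\bq=\bp+i\bv$ and
$(\bp,\bv)_{\mT^{-1}}=\langle\mA\bu,\overline\bu\rangle$. Hence
$\Vert\bq\Vert^2-\Vert\Pi\mS\bq\Vert^2=-4\Im m\{\langle\mA\bu,\overline\bu\rangle\}\geq0$ by (A2) and (A3). The first
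inequality follows from
\begin{equation*}
  2\Re e\{((\Id+\Pi\mS)\bq,\bq)_{\mT^{-1}}\}=\Vert(\Id+\Pi\mS)\bq\Vert^2+\Vert\bq\Vert^2-\Vert\Pi\mS\bq\Vert^2,
\end{equation*}
and the second is Theorem~\ref{MainThm}. If $\AOG$ is injective, then $\alpha>0$ because its range is closed.
Otherwise $\alpha=\beta=0$ by Corollary~\ref{Fredholm}. \hfill$\Box$

\quad\\
We finish with three examples. The first disproves \eqref{Printed} and shows that \eqref{Adapted} is nearly
optimal. The second shows that the factor $\Vert\mR\Vert^2$ is needed in the standard norms. Both use
$\mN:=(\mT_\Omega+\mT_\Gamma)^{-1}$, which satisfies
$\langle\mN p,\overline p\rangle=\Vert p\Vert^2_{\mH^{-1/2}(\Gamma)}$ by \eqref{TraceNorm}.

\begin{example}[\textbf{Dependence on $\Vert\mA\Vert$}]\label{Counter}
  Take any domain and any partition. For $z\in\CC$ with $\Re e\{z\}>0$ and $\Im m\{z\}\leq0$, choose
  \begin{equation*}
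    \mu=1/z,\qquad\kappa^2=-z/\gamma^2,\qquad\mA_\Gamma(g,p)=z\,(\mT_\Gamma g,\mN p).
  \end{equation*}
  Then $\langle\mA\bu,\overline\bw\rangle$ is $z$ times the adapted scalar product of $\mbH(\Omega)$. The sign conditions
  hold, and $\AOG$ and $\mL$ are isomorphisms by the Lax-Milgram lemma, so (A1)--(A4) are satisfied. For both choices
  of norms, $\Vert\mA\Vert=\vert z\vert$ and $\alpha\geq\vert z\vert$. By \eqref{DtN} we have
  $\mL\mB^\dagger=(z-i)\mB^*\mT$, whence
  \begin{equation*}
    \mS=\Big(1+\frac{2i}{z-i}\Big)\Id .
  \end{equation*}
  The space $\mbX(\Sigma)$ contains no tuple $(g,0,\dots,0)$ with $g\neq0$, so there is $\bq\neq0$ with $\Pi\bq=-\bq$.
  Testing with this $\bq$ gives $\beta\leq2/\vert z-i\vert$. For $z=3$ we find
  \begin{equation*}
    (1+\Vert\mA\Vert)\,\beta\leq8/\sqrt{10}<3\leq\alpha,
  \end{equation*}
  which contradicts \eqref{Printed}. Now fix $a>0$ and let $z\to-ia$ with $\vert z\vert=a$. We see that any general bound
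  $\alpha\leq C(\Vert\mA\Vert)\,\beta$ requires $C(a)\geq(a+a^2)/2$. The constant in \eqref{Adapted} exceeds this by $1/2$.

  The failure also occurs for real wave numbers. Take $\mu=1$, $\kappa=k>0$ and $\mA_\Gamma(g,p)=(p,g)$, where $k^2$ is neither
  a Dirichlet eigenvalue of $\Omega$ nor a Neumann eigenvalue of any $\Omega_j$. Then $\mA$ and $\AOG$ are isomorphisms.
  Replace $\mA$ by $t\mA$ and let $t\to+\infty$. The assumptions hold for large $t$, with
  $\Vert\mL^{-1}\Vert=\mathcal{O}(1/t)$. Hence $\Vert\mS-\Id\Vert=\mathcal{O}(1/t)$, and the same $\bq$ gives
  $\beta=\mathcal{O}(1/t)$. The right side of \eqref{Printed} stays bounded, while its left side is proportional to $t$.
\end{example}

\begin{example}[\textbf{Dependence on $\Vert\mR\Vert$}]
  Use the standard norms, with $\mJ=1$, $\mu=1$, $\kappa^2=-\gamma^{-2}$ and the Neumann condition
  $\mA_\Gamma(g,p)=(0,\mN p)$. Then (A1)--(A4) hold and $\alpha=\Vert\mA\Vert=1$. For $g\in\mH^{1/2}(\Gamma)$, set
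  \begin{equation*}
    \bu=\mB^\dagger(g,g),\qquad\bv=\mT(g,g),\qquad\bp=(0,\mT_\Omega g),\qquad\bq=\bp-i\bv .
  \end{equation*}
  These are related as in Lemma~\ref{JumpLemma} with $\bell=0$. With $\Lambda:=\mN\mT_\Omega$ we have $\mQ^\perp\bv=0$ and
  $\mQ\bp=\mT(\Lambda g,\Lambda g)$. So $\Vert(\Id+\Pi\mS)\bq\Vert=2\Vert\Lambda g\Vert_{\mH^{1/2}(\Gamma)}$, whereas
  $\Vert\bq\Vert\geq\Vert g\Vert_{\mH^{1/2}(\Gamma)}$. The operator $\Lambda$ is self-adjoint on $\mH^{1/2}(\Gamma)$ with quadratic form
  $\Vert g\Vert_{\mT_\Omega}^2$. By \eqref{NormsRB}, the bottom of its spectrum is $1/(\Vert\mR\Vert^2-1)$. Therefore
  \begin{equation*}
    \beta\leq2/(\Vert\mR\Vert^2-1).
  \end{equation*}
  For the unit ball of $\RR^3$, whose capacity is $4\pi$, the choice $g=1$ in \eqref{NormsRB} gives
  $\Vert\mR\Vert^2-1\geq3\gamma^2$. Letting $\gamma\to\infty$, we see that in the standard norms no constant depending only on
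  $\Vert\mA\Vert$ can work.
\end{example}

\begin{example}[\textbf{High frequencies}]
  Each of $\omega=\Omega$ and $\omega=\RR^d\setminus\overline\Omega$ admits a linear extension operator that is bounded both from
  $\mL^2(\omega)$ to $\mL^2(\RR^d)$ and from $\mH^1(\omega)$ to $\mH^1(\RR^d)$, see \cite[Chap.~VI, Thm.~5]{Stein}. Such an operator is
  bounded uniformly for $\gamma\leq1$ in the $\gamma$-dependent norms. By \eqref{NormsRB}, $\Vert\mR\Vert$ and $\Vert\mB^\dagger\Vert$ are
  then bounded in terms of $\Omega$ alone. Now let $\kappa=k\geq1$ and $\gamma=1/k$. Suppose that $\Vert\mA\Vert\leq C$ and $\alpha\geq c/k$,
  as for the Robin problem on a convex polyhedron considered in \cite[Ex.~9.4]{Claeys23}. Theorem~\ref{MainThm} gives
  $\beta\geq c'/k$, with $c'>0$ depending only on $c$, $C$ and $\Omega$. By Corollary~\ref{Coercivity}, the coercivity constant is at
  least $c'^2/(2k^2)$ for every partition.
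\end{example}

\end{document}
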